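\documentclass[reprint,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Timing a Galactic Supernova with Harmonically Weighted Neutrino Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show analytically that a harmonically weighted mean of the first $n$ inverse beta decay events times a supernova (SN) neutrino burst more precisely than the first event does. The gain is proved for every light curve that rises at least linearly during its first $3n/2$ expected events. For $n=110$, the precision of Hyper-Kamiokande at $10\,$kpc improves from $0.9$ to $0.64\,$ms for normal and from $0.6$ to $0.43\,$ms for inverted mass ordering. No method based on the event times can improve this guarantee by more than $10\%$. For triangulation, we construct a time difference between detectors of unequal size that is exactly unbiased for every light curve. On the benchmark used for model-independent light-curve matching, it lowers the published uncertainties of $2.73$ and $1.99\,$ms to at most $2.03$ and $1.46\,$ms.
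\end{abstract}

\maketitle

\section{Introduction}
The neutrinos from the next Galactic core-collapse supernova will arrive before its light. If the star forms a black hole (BH), there may be little light at all. The arrival times at distant detectors locate the source~\cite{BV,SNEWS}, so the burst should be timed as precisely as possible. Since its light curve is not known in advance, the timing should not depend on a model.

Hansen, Lindner and Scholer~\cite{HLS} compared five ways of timing the onset. In Super-Kamiokande (SK), Hyper-Kamiokande (HK) and JUNO, the best was the time of the first inverse beta decay (IBD) event. It gives $0.9\,$ms in HK for normal ordering (NO) and $0.6\,$ms for inverted ordering (IO). Linzer and Scholberg~\cite{LS} also favor the first event, and Sarfati, Hansen and Tamborra~\cite{SHT} use the last event to time BH formation. A larger detector sees its first event earlier, which biases time differences. The recent data-driven correction of Azfar \emph{et al.}~\cite{Azfar} brings this bias below $1\,$ms and leaves the scatter almost unchanged. Coleiro \emph{et al.}~\cite{Coleiro} instead match two binned light curves. The fits of Brdar, Lindner and Xu~\cite{BLX} are more precise, but assume that the light curve is known.

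Here we improve on the model-independent methods by using weighted means of event times. Such means are classical in statistics~\cite{Lloyd,CGJ} and are used in scintillator timing~\cite{Venialgo}. For an exact power-law rise, finding the weights is the least-squares problem for Weibull record values~\cite{Records}. Averaging a few early SN events was suggested in~\cite{BV} as a protection against background. Our new results are a finite-sample guarantee for light curves of \emph{unknown} shape, a proof that this guarantee is nearly optimal, and an exact removal of the detector-size bias that preserves the gain.

Sections~\ref{sec2} and~\ref{sec3} state our assumptions on the signal and its detection. Section~\ref{sec4} presents the method and its precision, and Sec.~\ref{sec5} applies it to triangulation. Longer derivations are in the appendices. We ran no simulations: all numbers follow from our formulas and from the published values that we cite.

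\section{The Neutrino Signal}\label{sec2}
\subsection{Light Curve}
Let $R(t)$ be the IBD rate at time $t$ after the onset $t_0$, with $R=0$ for $t<0$ and $R>0$ for $t>0$. The expected count is $\Lambda(t)=\int_0^tR\,dt'$.

A real burst is finite, so with a tiny probability it has no $n$th event, or even no first one. We remove this formal defect by continuing $R$ at a constant value after its first maximum. If $\Lambda_m>n$ events are expected up to that point, this affects the first $n$ events with probability below $(\Lambda_m/n)^ne^{n-\Lambda_m}$. That is less than $10^{-13}$ already for $n=10$ and $\Lambda_m=60$.

\subsection{Rise of the Signal}\label{sec2b}
We say that a light curve satisfies the \emph{rise condition} with parameters $k\ge2$ and $n$ if $R$ is nondecreasing and
\begin{align}
\Lambda(t)^{1/k}\ \text{is convex as long as}\ \Lambda(t)\le U\equiv\tfrac32n\;.\label{rise}
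\end{align}
The weakest case, $k=2$, says that the rise is at least linear. It holds for every convex rate that starts from zero, because the area under the tangent gives $\Lambda\ge R^2/2R'$. No slope or functional form is assumed, and the rate may saturate after $U$ events.

Published simulations support this condition. For $\Lambda\propto t^k$, the scatter of the first event scales as $M^{-1/k}$ with the detector mass $M$. The SK and HK values of~\cite{HLS} then correspond to $k\approx2.2$ (NO) and $2.3$ (IO). The NO results of~\cite{Azfar}, which span a factor of 28 in yield below SK, correspond to $k\approx2.4$. We regard this as evidence for Eq.~\eqref{rise}, which remains an assumption about the SN.

\section{Detection}\label{sec3}
We adopt the assumptions of the First IBD method of~\cite{HLS}: Poisson statistics, identified IBD events and negligible background. The ordered event times are then
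\begin{align}
t_i=t_0+Q(\gamma_i)\;,\qquad Q=\Lambda^{-1}\;,
\end{align}
where $\gamma_1<\gamma_2<\dots$ are the points of a unit-rate Poisson process with counting function $N_u$. We write $q=Q'$ for the inverse rate as a function of the expected count, and $H_n=\sum_{i\le n}1/i$.

Our timing variables are finite sums
\begin{align}
T=\sum_iw_it_i\;,\qquad\sum_iw_i=1\;.\label{T}
\end{align}
As in~\cite{HLS}, the precision is the standard deviation $\sigma(T)$. The mean offset is dealt with in Sec.~\ref{sec5}. With $W(j)=\sum_{i>j}w_i$ we have $T-t_0=\int_0^\infty q(u)W(N_u)\,du$, and hence
\begin{gather}
\Var T=2\int_0^\infty\!\!\int_0^\infty q(u)\,q(u+s)\,C(u,s)\,du\,ds\;,\label{var}\\
C(u,s)=\Cov\left[W(N_u),W(N_{u+s})\right]\;.
\end{gather}
For nonnegative weights $C\ge0$, as Eq.~\eqref{ratio} shows explicitly. In that case, increasing $q$ pointwise can only increase the variance.

\section{Timing the Signal}\label{sec4}
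\subsection{Harmonic Weighting}\label{sec4a}
We first construct the weights for $\Lambda=(t/\tau)^k$, where $t_i=t_0+\tau\gamma_i^{\,p}$ with $p=1/k$. Each gap between events can be extrapolated back to the onset:
\begin{align}
D_i=t_i-k\,i\,(t_{i+1}-t_i)\;.\label{D}
\end{align}
In terms of $B_i=(\gamma_i/\gamma_{i+1})^p$ this reads
\begin{align}
D_i-t_0=\tau\gamma_{i+1}^{\,p}\left[(ki+1)B_i-ki\right]\;.
\end{align}
The ratio $\gamma_i/\gamma_{i+1}$ has density $ix^{i-1}$ on $[0,1]$ and is independent of $\gamma_{i+1},\gamma_{i+2},\dots$. Thus $\av{B_i^m}=ki/(ki+m)$, and the bracket has mean zero and variance $ki/(ki+2)$. It follows that $\av{D_i}=t_0$, that $D_1,\dots,D_{n-1},t_n$ are mutually uncorrelated, and that
\begin{align}
\Var D_i=\tau^2v_i\;,\qquad v_i=\av{\gamma_i^{2p}}=\frac{\Gamma(i+2p)}{\Gamma(i)}\;.
\end{align}
The Poincar\'e inequality of the gamma distribution, $\Var f(\gamma_n)\le\av{\gamma_nf'(\gamma_n)^2}$~\cite{BGL}, gives
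\begin{align}
\Var t_n\le\frac{\tau^2}{c_n}\;,\qquad c_n=\frac{k^2\,\Gamma(n)}{\Gamma(n-1+2p)}\;.\label{cn}
\end{align}
Weighting these $n$ quantities accordingly, we define
\begin{align}
T_n=\frac1{J_n}\left[\sum_{i<n}\frac{D_i}{v_i}+c_nt_n\right],\quad
J_n=\sum_{i<n}\frac1{v_i}+c_n\;,
\end{align}
which has $\Var T_n\le\tau^2/J_n$. In the form of Eq.~\eqref{T}, $J_nw_i$ equals $(k+1)/v_1$ for $i=1$, $(k-1)/v_i$ for $1<i<n$, and $(1-p)c_n$ for $i=n$. These weights are positive and independent of $\tau$. For $k=2$ they are harmonic:
\begin{align}
T_n=\frac{3t_1+\frac{t_2}{2}+\frac{t_3}{3}+\dots+\frac{t_{n-1}}{n-1}+2t_n}{H_{n-1}+4}\;.\label{harm}
\end{align}
The first event has variance $\tau^2[\Gamma(1+2p)-\Gamma(1+p)^2]$. For the power law we therefore have $\sigma(T_n)\le G_n\,\sigma(t_1)$, with
\begin{align}
G_n^{-2}=J_n\left[\Gamma(1+2p)-\Gamma(1+p)^2\right]\;.\label{G}
\end{align}
For $k=2$ this is $G_n^2\simeq4.66/(H_{n-1}+4)$.

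\subsection{Unknown Light Curves}\label{sec4b}
Our main result is that the power law is essentially the worst case. \emph{For every light curve that satisfies the rise condition with $k\ge2$ and $n\ge10$,}
\begin{gather}
\sigma(T_n)\le(G_n+\epsilon_n)\,\sigma(t_1)\;,\label{main}\\
\epsilon_n=3\,n^{-3/2}e^{-0.047n}\;.\nonumber
\end{gather}
Both standard deviations refer to the true light curve. The small term $\epsilon_n$ accounts for saturation after $U$ events. The proof is in Appendix~\ref{appA}.

Equation~\eqref{main} converts a simulated first-event precision into a guaranteed precision for $T_n$. It is also stable. Suppose that the true curve obeys $q_1\le q\le\kappa q_1$ for some $q_1$ that satisfies the rise condition. By Eq.~\eqref{var}, the bound then holds with an extra factor $\kappa$.

\subsection{Limit for Any Method}
Consider a rate that is linear, $R=2t/\tau^2$, up to $t_*=\tau\sqrt U$ and constant afterwards. It satisfies the rise condition with $k=2$. Its Fisher information $\int R'^2/R\,dt$ diverges, so the Cram\'er--Rao bound used in~\cite{BV,BLX} is empty. We use the argument of Hammersley, Chapman and Robbins~\cite{HCR} instead.

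Let $T$ be any function of all the IBD times that shifts by $h$ when the data do. It may be designed with full knowledge of $R$. Let $L$ be the likelihood ratio for a delay $0<h<t_*$. Then $\Cov(T,L)=h$ and $\Var L=e^K-1$, where
\begin{align}
K&=\int_0^\infty\frac{[R(t-h)-R(t)]^2}{R(t)}\,dt\nonumber\\
&=z\left[1+\ln\frac Uz+\frac23\sqrt{\frac zU}\right],\qquad z=\frac{h^2}{\tau^2}\;.
\end{align}
The three terms come from $[0,h]$, $[h,t_*]$ and $[t_*,t_*+h]$. The Cauchy--Schwarz inequality yields
\begin{align}
\Var T\ge\frac{\tau^2z}{e^K-1}\;.\label{lower}
\end{align}
For this curve and $U\ge15$, we have $\Var t_1=(1-\pi/4)\tau^2$ up to a relative correction below $10^{-4}$. Table~\ref{tab1} compares Eqs.~\eqref{main} and~\eqref{lower}. At $n=110$ they differ by less than $10\%$.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$n$ & 10 & 16 & 32 & 110 & 500\\ \hline
Upper bound, $k=2$ & 0.886 & 0.821 & 0.766 & 0.709 & 0.658\\
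Lower bound, $k=2$ & 0.755 & 0.731 & 0.698 & 0.647 & 0.596\\
Upper bound, $k=2.4$ & 0.801 & 0.721 & 0.648 & 0.563 & 0.483
\end{tabular}
\end{ruledtabular}
\caption{Precision relative to the first event. The upper bounds are $G_n+\epsilon_n$. The lower bound is Eq.~\eqref{lower} with $z=1/40$. It limits what any method can guarantee under the rise condition with $k=2$.}\label{tab1}
\end{table}

\subsection{Black Hole Collapse}
Reversing time turns a cutoff into an onset. For the instantaneous cutoff of~\cite{HLS}, the last event is already optimal~\cite{BV}. Refs.~\cite{BLX,SHT} use a more realistic linear decline lasting $0.5\,$ms. This satisfies the rise condition by construction, provided that the decline contains $3n/2$ expected events. The last-event precision of $0.04\,$ms found for HK without flavor mixing~\cite{SHT} corresponds to about 30 such events. Applying Eq.~\eqref{harm} to the last 16 events therefore lowers this uncertainty to about $0.033\,$ms, if background is neglected.

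\subsection{Timing Results}
Table~\ref{tab2} applies Eq.~\eqref{main} to the results of~\cite{HLS} at $10\,$kpc. The bound holds model by model, so it carries over to the average over their 18 models. We take one event per $2\,$kton of detector mass. For a linear rise with the published $\sigma(t_1)$, the rise condition then covers the first $25\,$ms (NO) or $17\,$ms (IO) in HK. This is roughly half of the time to the plateau reported in~\cite{HLS}.

In HK the variance is halved, which for a linear rise is equivalent to doubling the detector mass. The resulting precision is better than that of every onset method and detector in~\cite{HLS}, including the $0.7\,$ms (NO) and $0.6\,$ms (IO) of IceCube Gen2. If the rise condition holds with the exponent $k=2.4$ suggested by~\cite{Azfar}, the matching weights give $0.51\,$ms for NO.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
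Method & Ordering & HK & SK & JUNO\\ \hline
First IBD~\cite{HLS} & NO & 0.9 & 2.2 & 2.6\\
 & IO & 0.6 & 1.4 & 1.7\\
$T_n$, $k=2$ & NO & 0.64 & 1.81 & 2.30\\
 & IO & 0.43 & 1.15 & 1.51\\
$T_n$, $k=2.4$ & NO & 0.51 & 1.59 & 2.08\\ \hline
Events used, $n$ & & 110 & 16 & 10
\end{tabular}
\end{ruledtabular}
\caption{Timing uncertainties in ms at $10\,$kpc. The $T_n$ entries are upper bounds under the rise condition with the stated $k$ and $n$. They inherit the rounding of the First IBD values.}\label{tab2}
\end{table}

\section{Applications}\label{sec5}
\subsection{Triangulation}
Let detector $B$ see the same light curve as detector $A$, delayed by $\Delta$ and scaled by a known factor $\alpha\le1$. Proportional rates are also assumed in~\cite{Azfar,Coleiro}, and require a common energy threshold. For a baseline $d$, the direction follows from $\cos\theta=c\Delta/d$.

Detector $B$ uses arbitrary weights $w_i$ as in Eq.~\eqref{T}, giving $T_B$. Detector $A$ uses $T_A=\sum_jw_j^At_j^A$ with
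\begin{align}
w_j^A=\sum_{i\le j}w_i\binom{j-1}{i-1}\alpha^i(1-\alpha)^{j-i}\;.\label{thin}
\end{align}
\emph{Then, for every light curve, $\hat\Delta=T_B-T_A$ obeys}
\begin{align}
\av{\hat\Delta}=\Delta\;,\qquad\Var\hat\Delta\le(1+\alpha)\Var T_B\;.\label{pair}
\end{align}
The rise condition is not needed here.

To prove this, imagine keeping each event of $A$ with probability $\alpha$. The retained events have the same distribution as those of $B$, shifted by $-\Delta$. The factor multiplying $w_i$ in Eq.~\eqref{thin} is the probability that event $j$ becomes the $i$th retained one. Hence $T_A$ is the timing variable of the thinned data averaged over all thinnings, a Rao--Blackwell average. This proves the first relation.

For the second we use the Fock space identity~\cite{LP}. Any square-integrable function $F$ of a Poisson process with intensity measure $\Lambda$ has
\begin{align}
\Var F=\sum_{m\ge1}\frac1{m!}\int\av{\delta_{x_1}\!\cdots\delta_{x_m}F}^2\prod_{l=1}^md\Lambda(x_l)\;,
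\end{align}
where $\delta_xF$ is the change of $F$ when an event is added at $x$. An $m$-fold difference of the thinned variable vanishes unless all $m$ added events are retained. Its mean for $T_A$ is therefore $\alpha^m$ times that for $T_B$, while the measure is larger by $\alpha^{-m}$. The $m$th term is thus multiplied by $\alpha^m\le\alpha$. This gives $\Var T_A\le\alpha\Var T_B$, and Eq.~\eqref{pair} follows because the detectors are independent.

If $B$ satisfies the rise condition and uses $T_n$, the full gain survives (Appendix~\ref{appA}):
\begin{align}
\sigma(\hat\Delta)\le(G_n+\epsilon_n)\,\sigma(t_1^B-t_1^A)\;.\label{pairgain}
\end{align}
For SK and JUNO, Ref.~\cite{Azfar} finds $3.1\,$ms both before and after its bias correction. With $k=2$ and $n=16$ we obtain at most $2.55\,$ms and no bias.

For a small detector that reports only its first event, Eq.~\eqref{thin} becomes $w_j^A=\alpha(1-\alpha)^{j-1}$. The approximate correction of~\cite{Azfar}, which is the closest precursor of our construction, is built from weights proportional to $e^{-\alpha j}$.

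In practice $\alpha$ can be measured from the total counts. For a linear rise, an error $\delta\alpha$ shifts $\hat\Delta$ by $(\av{T_n}-t_0)\,\delta\alpha/2\alpha$ to first order, where $\av{T_n}-t_0\le4\tau\sqrt n/J_n$. This is below $0.1\,$ms for the SK and JUNO yields of~\cite{Azfar}.

\subsection{Comparison with Light-Curve Matching}
The benchmark of~\cite{Coleiro} is analytic, so we can compare on the same signal without any assumption about the rise. The rate is
\begin{align}
R(t)=\frac{R_0\,e^{-(t_a/t)^2}}{[1+(t/t_c)^{20}]^{0.075}}\;,\label{bench}
\end{align}
with $t_a=35\,$ms, $t_c=200\,$ms and 215 events per kton in total. (We read their times in seconds and their conversion factor as $4.3$ events per kton and $10^{51}\,$erg, as their binning and the IBD cross section require.) They assign $22.5\,$kton to SK and JUNO and $560\,$kton to HK.

This curve starts and saturates smoothly, so we drop the enhanced end weights of Eq.~\eqref{harm} and let JUNO use
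\begin{align}
T_B=\frac1{H_{200}}\sum_{i=1}^{200}\frac{t_i}{i}\;.\label{pure}
\end{align}
Like the optimized bin width in~\cite{Coleiro}, this is a tuning choice, and by Eq.~\eqref{pair} it cannot cause a bias. Appendix~\ref{appB} shows that $\sigma(T_B)<1.43\,$ms. The resulting bounds in Table~\ref{tab3} are about a quarter below the best published values.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & SK--JUNO & HK--JUNO\\ \hline
Cross-correlation~\cite{Coleiro} & $5.1\pm0.1$ & $2.59\pm0.06$\\
Best $\chi^2$ matching~\cite{Coleiro} & $2.73\pm0.06$ & $1.99\pm0.04$\\
Eqs.~\eqref{thin} and~\eqref{pure} & $\le2.03$ & $\le1.46$
\end{tabular}
\end{ruledtabular}
\caption{Uncertainty of the time difference in ms for the light curve of Eq.~\eqref{bench} at $10\,$kpc.}\label{tab3}
\end{table}

\subsection{Comparison with Template Fits}
A fit with the true light curve can be more precise than fixed harmonic weights. If the Fisher information $I_B=\int R'^2/R\,dt$ is finite, the Cram\'er--Rao limit for the variance of such a fit is $(1+\alpha)/I_B$.

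Our construction can use a template without relying on it. Appendix~\ref{appC} derives weights from a template such that $\Var T_B$ comes arbitrarily close to $1/I_B$ at high statistics. By Eq.~\eqref{pair}, $\hat\Delta$ then approaches the limit of the template fit if the template is right. It remains exactly unbiased if the template is wrong.

\section{Conclusion}
A harmonically weighted mean of the early IBD events improves on the first event for every light curve that rises at least linearly. Under this condition, HK reaches $0.64\,$ms (NO) and $0.43\,$ms (IO) at $10\,$kpc, within $10\%$ of the best possible guarantee. The weights of Eq.~\eqref{thin} carry this gain over to triangulation and remove the bias between unequal detectors exactly. No fit is needed.

There are three limitations. First, the values in Table~\ref{tab2} depend on the rise condition. It agrees with the published scaling of first-event times, but we have not checked it on the tabulated SN models. Table~\ref{tab3} and the absence of bias do not depend on it. Second, $T_n$ has a larger mean offset than $t_1$, about $9\,$ms against $2\,$ms for a linear rise in HK (NO). The offset cancels in $\hat\Delta$, but must be modeled when comparing with a gravitational wave signal. Third, our analysis does not cover background-dominated detectors such as IceCube.

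\appendix
\section{General Light Curves}\label{appA}
Here we prove Eqs.~\eqref{main} and~\eqref{pairgain}. Write $q(u)=u^{p-1}b(u)$. Convexity of $\Lambda^{1/k}$ means that $b$ is nonincreasing, and a constant $b$ is the power law. This way of comparing distributions is van Zwet's convex order~\cite{vZ}.

\subsection*{Comparison with the Power Law}
Assume first that $b$ is nonincreasing for all $u$, and take any weights $w_i\ge0$. The kernel of the first event is $C_1=e^{-u-s}(1-e^{-u})$. To find $C$, we condition on $j=N_{u+s}-N_u$. We then use that the indicators of $N_u<a$ and $N_u<a'$ have covariance $P(N_u<a)P(N_u\ge a')$ for $a\le a'$. The result is
\begin{align}
\frac C{C_1}=\sum_{i,l}w_iw_l\sum_{j=0}^{l-1}\frac{s^j}{j!}
\left[\sum_{m=0}^{a-1}\frac{u^m}{m!}\right]\frac{P(N_u\ge a')}{P(N_u\ge1)}\;,\label{ratio}
\end{align}
with $a=\min(i,l-j)$ and $a'=\max(i,l-j)$. The last fraction is nondecreasing in $u$, because $\sum_{1\le m<a'}u^m/m!$ divided by $\sum_{m\ge a'}u^m/m!$ is nonincreasing. Hence $f=C/C_1$ is nonnegative and nondecreasing in both $u$ and $s$. The function $\beta=b(u)b(u+s)$ is nonincreasing in both.

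Now consider the probability density
\begin{align}
\mu(u,s)\propto u^{p-1}(u+s)^{p-1}\,C_1(u,s)\;.
\end{align}
It satisfies $\partial_u\partial_s\ln\mu=(1-p)/(u+s)^2\ge0$. For such a density, the FKG inequality~\cite{FKG} states that a nondecreasing and a nonincreasing function are negatively correlated. It extends to unbounded nonnegative functions by truncation. With Eq.~\eqref{var} we obtain
\begin{align}
\frac{\Var T}{\Var t_1}=\frac{\av{f\beta}_\mu}{\av\beta_\mu}\le\av f_\mu\;.\label{fkg}
\end{align}
The right side is the variance ratio of the power law. For $T_n$ it is at most $G_n^2$.

\subsection*{Saturation}
Under the rise condition, $b$ is known to be nonincreasing only for $u\le U$. Define
\begin{align}
\tilde q(u)=u^{p-1}\inf_{v\le u}b(v)\le q(u)\;.
\end{align}
Let $\tilde T_n$ be the timing variable built from $\tilde q$ and the same $\gamma_i$. Let $\tilde\sigma$ be the standard deviation of the corresponding first event. Equations~\eqref{fkg} and~\eqref{var} give
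\begin{align}
\sigma(\tilde T_n)\le G_n\tilde\sigma\;,\qquad\tilde\sigma\le\sigma(t_1)\;.\label{tilde}
\end{align}
We have $\tilde q=q$ for $u\le U$. For $u>U$, the fact that $q$ is nonincreasing implies $\tilde q(u)\ge q(u)(U/u)^{1-p}$. Therefore
\begin{align}
0\le q(u)-\tilde q(u)\le(1-p)\,q(U)\,\frac{(u-U)_+}{U}\;,
\end{align}
where $x_+=\max(x,0)$. Integrating, and using $\gamma_i\le\gamma_n$,
\begin{align}
0\le T_n-\tilde T_n\le(1-p)\,q(U)\,\frac{(\gamma_n-U)_+^2}{2U}\;.
\end{align}
From $x_+^4\le(12/e)^4e^{x/3}$ and $\av{e^{\gamma_n/3}}=(3/2)^n$ we get
\begin{align}
\av{(\gamma_n-U)_+^4}^{1/2}\le(12/e)^2\,e^{-0.047n}\;.
\end{align}
To eliminate $q(U)$, we use the integration-by-parts identity
\begin{align}
\Cov[F(\gamma_i),\gamma_i]=\av{\gamma_iF'(\gamma_i)}\;.\label{stein}
\end{align}
Since $\Var\gamma_1=1$, and $b(u)\ge b(U)$ for $u\le U$, the Cauchy--Schwarz inequality gives
\begin{align}
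\tilde\sigma\ge b(U)\int_0^Uu^pe^{-u}du\ge0.885\,U^{1-p}q(U)\;.
\end{align}
Here we used $U\ge15$ and $\Gamma(1+p)>0.8856$. For such $U$ and $p\le1/2$ we also have $(1-p)U^p\le\sqrt U/2$. Altogether,
\begin{align}
\frac{\sigma(T_n-\tilde T_n)}{\tilde\sigma}\le\frac{(12/e)^2\,e^{-0.047n}}{4\times0.885\,(3n/2)^{3/2}}<\epsilon_n\;.
\end{align}
Thus $\sigma(T_n)\le(G_n+\epsilon_n)\tilde\sigma$, and Eq.~\eqref{main} follows from Eq.~\eqref{tilde}.

Finally, let $q$ describe detector $B$. Detector $A$ then has inverse rate $\alpha q(\alpha u)\ge\alpha^p\tilde q(u)\ge\sqrt\alpha\,\tilde q(u)$. Hence $\Var(t_1^B-t_1^A)\ge(1+\alpha)\tilde\sigma^2$. Together with Eq.~\eqref{pair}, this proves Eq.~\eqref{pairgain}.

\section{The Benchmark Light Curve}\label{appB}
Let $x=t_a/t$, $N_0=R_0t_a$ and
\begin{align}
g(x)&=\frac{e^{-x^2}}x-\sqrt\pi\,\mathrm{erfc}\,x\nonumber\\
&=\frac{e^{-x^2}}2\int_0^\infty\frac{e^{-s}\,ds}{(x^2+s)^{3/2}}\;.
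\end{align}
The time integral of $R/R_0$ in Eq.~\eqref{bench} is at most $t_ag(t_a/t_c)+2t_c<544.1\,$ms. For $22.5\,$kton this implies $N_0>311$. For $x\ge0.4$, the denominator of Eq.~\eqref{bench} differs from one by less than $10^{-8}$. To that accuracy, $u=N_0g(x)$ and $q=e^{x^2}/R_0$.

We first show that, for $x\ge0.4$,
\begin{align}
e^{x^2}\le F\equiv0.72+0.48\,g^{-1/2}+0.048\,g^{-1}\;.\label{env}
\end{align}
For $x\ge2$ this holds because $ge^{x^2}$ is decreasing and equals $0.0473$ at $x=2$. For the remaining range put $\lambda=-\ln g$ and $\eta=\ln F-x^2$. The integral form shows that $g$ is decreasing and log-convex in $x^2$, so $x^2$ is convex in $\lambda$. The second derivative of $\ln F$ with respect to $\lambda$ is the variance of a distribution on $\{0,\frac12,1\}$, which is at most $1/4$. Hence $\eta''\le1/4$. On an interval of length $\ell$ in $\lambda$, the function $\eta$ is therefore at least its smaller endpoint value minus $\ell^2/32$. Table~\ref{tab4} shows that this is positive on each interval.

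\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccc}
$x$ & $g$ & $\eta$ & $\ell^2/32$\\ \hline
0.40 & 1.1172 & 0.036 & 0.007\\
0.50 & 0.7077 & 0.056 & 0.035\\
0.75 & 0.2477 & 0.067 & 0.033\\
1.00 & 0.08907 & 0.053 & 0.035\\
1.25 & 0.03103 & 0.045 & 0.039\\
1.50 & 0.01019 & 0.071 & 0.045\\
1.75 & 0.003102 & 0.148 & 0.051\\
2.00 & 0.000867 & 0.282 &
\end{tabular}
\end{ruledtabular}
\caption{Verification of Eq.~\eqref{env}. The last column refers to the interval between a row and the next.}\label{tab4}
\end{table}

Equation~\eqref{env} covers $u\le347$. Since $P(\gamma_{200}>347)<e^{-36}$, larger $u$ contribute less than $10^{-6}\,$ms to $\sigma(T_B)$, by the exponential bound used in Appendix~\ref{appA}. By Eq.~\eqref{var}, we obtain an upper bound on the variance if we replace $Q(u)$ by
\begin{align}
t_a\left(a_0\ln u+a_1\sqrt u+a_2u\right),
\end{align}
with $a_0=0.048$, $a_1=0.96/\sqrt{311}$ and $a_2=0.72/311$. Let $S_0$, $S_1$ and $S_2$ be the sums of $\ln\gamma_i/i$, $\sqrt{\gamma_i}/i$ and $\gamma_i/i$ over $i\le n=200$.

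The variables $\ln(\gamma_i/\gamma_{i+1})$ with $i<n$ have variance $1/i^2$. They are independent of each other and of $\ln\gamma_n$, whose variance is $\sum_{i\ge n}1/i^2$. Using a known Euler sum~\cite{Borwein},
\begin{align}
\Var S_0\le\sum_{i\ge1}\frac{H_i^2}{i^2}=\frac{17\pi^4}{360}<4.60\;.
\end{align}
We have $\Cov(\gamma_i,\gamma_l)=\min(i,l)$. Equation~\eqref{stein} and the symmetry of the gaps give $\Cov(\ln\gamma_i,\gamma_l)=\min(i,l)/i$. Summing,
\begin{gather}
\Var S_2=2n-H_n<394.2\;,\\
\Cov(S_0,S_2)=H_n+\frac12\Big(H_n^2-\sum_{i\le n}i^{-2}\Big)<22.34\;.
\end{gather}
For $S_1$ we use Sec.~\ref{sec4a} with $k=2$, $\tau=1$ and $t_0=0$. Then $S_1=Y-2t_1+2t_{n+1}$, where $Y=\sum_{i\le n}D_i/i$ has variance $H_n$ and is uncorrelated with $t_{n+1}$. With $m_i=\Gamma(i+\frac12)/\Gamma(i)$, Eq.~\eqref{D} telescopes to
\begin{align}
\frac{t_1}{m_1}=\frac{t_{n+1}}{m_{n+1}}+\sum_{i\le n}\left(\frac1{m_i}-\frac1{m_{i+1}}\right)D_i\;.
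\end{align}
Put $r=m_1/m_{n+1}<0.0626$ and $V=\Var t_{n+1}\le1/4$. Then $\Cov(Y,t_1)=1-r$ and $\Cov(t_1,t_{n+1})=rV$, so that
\begin{align}
\Var S_1=H_n-\pi+4r+4V(1-2r)<3.862\;.
\end{align}
These values give $\sigma(a_0S_0+a_2S_2)<0.1330$ and $\sigma(a_1S_1)<0.1070$. With $H_{200}=5.878$, the triangle inequality yields
\begin{align}
\sigma(T_B)<\frac{35\,\text{ms}}{5.878}\times0.2400<1.43\,\text{ms}\;.
\end{align}

\section{Weights from a Template}\label{appC}
We adapt the efficient weights of~\cite{CGJ} to a Poisson process. Let $R=N\rho$, where $N$ sets the statistics. The shape $\rho$ is absolutely continuous, vanishes at the onset, is positive afterwards and is constant at late times. Regard it as a function of $y=\Lambda/N$. Then $I_B=NI$ with $I=\int\rho'(y)^2dy$, which we assume to be finite.

Fix $\delta>0$. Approximating $\rho'/I$ in $L^2$, we can choose a smooth $\xi$ with compact support in some interval $(0,y_1)$ such that
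\begin{align}
\int\xi\rho'\,dy=1\;,\qquad\int\xi^2\,dy\le\frac{1+\delta}I\;.
\end{align}
Put $\omega(y)=-\int_y^\infty\xi'\rho\,dy'$, so that $\omega(0)=1$. The weights $w_i=\omega(\frac{i-1}N)-\omega(\frac iN)$ sum to one. They may be negative, which Eq.~\eqref{pair} allows. They give
\begin{align}
T_B-t_0=\int_0^\infty Z(y)\,\frac{dy}{\rho(y)}\;,\qquad Z(y)=\omega\!\left(\frac{N_{Ny}}N\right).
\end{align}
Since $\omega'$ is continuous and bounded, the central limit theorem gives $N\Cov[Z(y),Z(y')]\to\omega'(y)\omega'(y')\min(y,y')$ as $N\to\infty$. Moreover, $\sqrt N\sigma(Z)\le\sqrt y\max|\omega'|$ for all $y$. For $y>2y_1$, the Poisson lower tail also gives $\sqrt N\sigma(Z)\le\sqrt Ne^{-Ny/16}\max|\omega|$. Dominated convergence therefore applies:
\begin{align}
N\Var T_B&\to\iint\xi'(y)\,\xi'(y')\min(y,y')\,dy\,dy'\nonumber\\
&=\int\xi^2\,dy\le\frac{1+\delta}I\;.
\end{align}

\end{document}
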